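\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\pop}{\mathsf{Pop}_T}
\newcommand{\aexc}{\mathrm{aexc}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sym}{\mathfrak S}

\newcommand{\MainStatement}{%
Let $W$ be $\Sym_n$ or $B_n$, fix $0<\delta<\frac12$, and let $n\to\infty$.
\begin{itemize}
\item[(i)] Uniformly for $(\frac12+\delta)\frac{h}{\log h}\le t\le h-1$,
\[a(W,t)=\left(1+O\!\left(\frac{\log^2h}{h}\right)\right)E(W,t).\]
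\item[(ii)] Uniformly for $1\le t\le(\frac12-\delta)\frac{h}{\log h}$, we have $a(W,t)/E(W,t)\ge a(W,t)/(t+1)^n\to\infty$.
\item[(iii)] For all $t$, we have $a(W,t)\le h^3\,(t+O(\log^2h))^n$.
\end{itemize}}
\newcommand{\CLTStatement}{%
Let $w$ be a uniformly random element of a Coxeter group of type $A$, $B$, or $D$. Put $d=1$ in type $A$ and $d=2$ otherwise. As the rank grows, $\mathbb E[\tau(w)]=h/2+O(1)$, and
\[\frac{\tau(w)-h/2}{\sqrt{dh/12}}\]
converges in distribution to a standard normal variable.}

\title{Pop-Tsack Torsing Is Asymptotically Eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(W,t)$ count the elements of a finite Coxeter group $W$ that the pop-tsack torsing operator sends to the identity in exactly $t$ iterations, and let $h$ be the Coxeter number. In types $A$ and $B$, Defant and Williams showed that $a(W,h-1)=1$ and that $a(W,t)=0$ for $t\ge h$, and Li computed $a(W,h-2)$. We prove that in these types $a(W,t)$ is asymptotic to an Eulerian number, uniformly for $(\frac12+\delta)h/\log h\le t\le h-1$. The range is sharp: the statement fails throughout $1\le t\le(\frac12-\delta)h/\log h$. We also prove that in each of the types $A$, $B$, and $D$, the size of the forward orbit of a random element has mean $h/2+O(1)$ and obeys a central limit theorem.
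\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sorting by iteration}
When repeated application of a map sorts every element of a finite set, one first asks how long this can take, and then how many elements take each possible length of time. For the pop-stack sorting map on the symmetric group $\Sym_n$, Ungar \cite{Ungar} showed that the largest forward orbit has size $n$. Defant \cite{Defant} extended this to all finite irreducible Coxeter groups, with the Coxeter number $h$ in place of $n$. Lower bounds for a random permutation were obtained by Lichev \cite{Lichev}. This article treats the second question for the dual of pop-stack sorting.

\subsection{Coxeter pop-tsack torsing}
Let $W$ be a finite irreducible Coxeter group with a Coxeter element $c$. For $w\in W$, let $\pi_T(w)$ be the join, in the noncrossing partition lattice $[e,c]$, of the reflections below $w$ in absolute order. Defant and Williams \cite{DW} introduced the \defn{pop-tsack torsing operator}
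\[\pop(w)=w\,\pi_T(w)^{-1}\]
and checked that its dynamics are independent of $c$. Write $\tau(w)$ for the least $t$ with $\pop^t(w)=e$, so that the forward orbit of $w$ has size $\tau(w)+1$. Let $a(W,t)$ be the number of $w\in W$ with $\tau(w)=t$.

\begin{theorem}[{\cite[Theorems 5.1 and 6.1]{DW}}]\label{thm:DW}
In types $A$, $B$, $D$, $H_3$, and $I_2(m)$, the maximum of $\tau$ is $h-1$. Except in type $D$, it is attained only at $c^{-1}$.
\end{theorem}

Settling conjectures from \cite{DW}, Li \cite{Li} proved that
\[a(\Sym_n,h-2)=2^n-\tbinom n2-1\quad\text{and}\quad a(B_n,h-2)=2^n-n-1,\]
and determined $a(D_n,h-1)$. The elements with $\tau\le1$ are the noncrossing partitions. We know of no earlier formula, exact or asymptotic, for $2\le t\le h-3$ in types $A$ and $B$.

\subsection{Orbits of every size}
Let $A_n(x)$ be the Eulerian polynomial, which counts $\Sym_n$ by descents. Define $E(\Sym_n,t)$ and $E(B_n,t)$ as the coefficients of $x^t$ in $A_n(x)$ and $(1+x)^nA_n(x)$. The latter are the flag Eulerian numbers of \cite{ABR}. Figure~\ref{fig:data} compares them with $a(W,t)$. Our main theorem identifies the range of $t$ in which the two are asymptotically equal.

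{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}\MainStatement\end{theorem}
\addtocounter{theorem}{-1}}

For example, $a(W,h-j)\sim j^n$ for every fixed $j\ge1$; the cases $j=1$ and $j=2$ are those of \cite{DW} and \cite{Li}. Below the threshold, parts (ii) and (iii) still give $a(W,t)^{1/n}\sim t$ whenever $t/\log^2h\to\infty$.

\begin{figure}[htbp]
\begin{tabular}{c|cccccccc}
$t$&0&1&2&3&4&5&6&7\\\hline
$a(\Sym_6,t)$&1&131&305&234&48&1\\
$E(\Sym_6,t)$&1&57&302&302&57&1\\\hline
$a(B_4,t)$&1&69&101&91&61&49&11&1\\
$E(B_4,t)$&1&15&61&115&115&61&15&1
\end{tabular}
\caption{Orbit counts, taken from \cite{DW}, and Eulerian numbers.}\label{fig:data}
\end{figure}

The typical orbit can be described in all three classical types.

{\renewcommand{\thetheorem}{\ref{thm:clt}}
\begin{theorem}\CLTStatement\end{theorem}
\addtocounter{theorem}{-1}}

Our starting point is the observation in \cite{DW} that antiexceedances bound $\tau$ from above. As in the type $D$ argument there, we follow the preimage of each point around a circle. We record this motion using juggling patterns \cite{BEGW,ER,KLS}. The bound on $\tau$ is strict exactly when a certain tree branches, and most of our work goes into counting the branching trees.

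\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:D}, the group $W$ is $\Sym_n$, with $d=1$, or $B_n$, with $d=2$. Thus $h=dn$. We regard $W$ as the group of permutations of the circle $\ZZ/h\ZZ$ that commute with $i\mapsto i+n$, and we take $c(i)=i+1$. An \defn{arc} is a set of consecutive points, and the \defn{gaps} of a set are the maximal arcs in its complement. Let $\aexc(w)$ be the number of $i\in\{1,\dots,h\}$ with $w(i)<i$. We abbreviate $E(W,t)$ to $E(t)$. Logarithms are natural, $h$ is large, and implied constants may depend on $\delta$.

We use the following facts from \cite[Section 5]{DW}. The blocks of $\pi_T(w)$ form the finest noncrossing partition of the circle whose blocks are unions of cycles of $w$, and $\pi_T(w)$ cycles each block clockwise. In particular, the singleton blocks are the fixed points of $w$, every $w$-invariant arc is a union of blocks, and $\pop$ on $B_n$ is the restriction of $\pop$ on $\Sym_{2n}$. By \cite[Theorem 5.2]{DW},
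\begin{equation}\label{eq:drop}
\aexc(w)-\aexc(\pop(w))=\#\{\text{non-singleton blocks of }\pi_T(w)\}.
\end{equation}

\subsection{Juggling patterns}
A \defn{pattern} is a bijection $f:\ZZ\to\ZZ$ with $f(i)\ge i$ and $f(i+n)=f(i)+n$. A \defn{cut} is a half-integer. A \defn{wire} over the cut $x$ is a pair $(i,f(i))$ with $i<x<f(i)$. The number of wires over a cut is the mean of $f(i)-i$, and is called the number of \defn{balls}. We number the wires over a cut $1,2,\dots$ in decreasing order of $i$. Each $w\in W$ lifts to a unique pattern $f_w$ with $f_w(i)-i<h$ for all $i$, and $f_w$ has $\aexc(w)$ balls.

Given a pattern $f$, place at each $i$ a \defn{token} with \defn{source} $i$ and \defn{target} $f(i)$. A token is \defn{finished} when it is at its target. In one \defn{step}, each unfinished token moves to the next position held by an unfinished token. Unfinished tokens therefore keep their relative order. \defn{Time} $s$ is the moment after $s$ steps. If $\pi_T(w)$ has just one non-singleton block, then one step turns $f_w$ into $f_{\pop(w)}$.

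The \defn{word} of $f$ is the $n$-periodic sequence $\omega$ in which $\omega_j$ is the number of moves made by the token with target $j$. A finite word is \defn{$p$-complete} if it has a subsequence $b_1,\dots,b_p$ with $b_r\ge r$ for all $r$. The next lemma is a version of the card description of juggling patterns \cite{BEGW,ER}.

\begin{lemma}\label{lem:cards}
\begin{itemize}
\item[(a)] Patterns with $t$ balls are in bijection with $n$-periodic words in the nonnegative integers with largest letter $t$.
\item[(b)] The token of the $r$th wire over a cut crosses that cut in step $r$. Hence, if $f(j)\ne j$, then $\omega_j$ is the number of the wire ending at $j$ among the wires over $j-\frac12$.
\item[(c)] If $f$ has $t$ balls, then $\omega$ is $t$-complete on an interval $I$ if and only if no wire starts before $I$ and ends after $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Step $r$ applies the map $\gamma_r$ that advances each point of $S_r=\{j:\omega_j\ge r\}$ to the next one. This is a pattern with one ball, so there are $t$ steps and $f=\gamma_t\cdots\gamma_1$. Conversely, nonempty periodic sets $S_1\supseteq\dots\supseteq S_t$ give a pattern $\gamma_t\cdots\gamma_1$ whose set of non-fixed points is $S_1$. Induction proves (a).

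Exactly one token crosses a given cut in each step, and unfinished tokens keep their order. This gives (b).

For (c), scan $I$ from left to right, and let $\rho$ count the wires over the current cut that started in $I$. These are wires $1,\dots,\rho$. By (b), a letter increases $\rho$ by one if it exceeds $\rho$, and otherwise leaves $\rho$ unchanged. This is the greedy search for $b_1,b_2,\dots$.
\end{proof}

Consequently, the elements with $\aexc=t$ are in bijection with the set $\EE_t$ of $n$-periodic words on $\{0,\dots,t\}$ in which any $h-1$ consecutive letters are $t$-complete. Raising a letter to a value at most $t$ preserves membership in $\EE_t$. Treating one position at a time, we obtain a simple case of Harris's inequality \cite{Harris}: for $U\subseteq\ZZ/n\ZZ$ and $p\le t$,
\begin{equation}\label{eq:harris}
\#\{\omega\in\EE_t:\omega_j\le p\text{ for all }j\in U\}\le\Big(\frac{p+1}{t+1}\Big)^{|U|}|\EE_t|.
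\end{equation}

\subsection{Eulerian numbers}
In type $A$ it is classical that $|\EE_t|=E(t)$. A lift in type $B$ is obtained from a lift in type $A$ by adding $n$ to $f$ on an arbitrary set of residue classes, and each class adds one ball. So $|\EE_t|=E(t)$ in type $B$ as well. The Eulerian numbers are the volumes of slices of a cube \cite{Stanley}, and therefore
\begin{equation}\label{eq:cube}
E(t)=|W|\cdot\mathbb P(\lfloor V_1+\dots+V_n\rfloor=t),
\end{equation}
where the $V_i$ are independent and uniform on $[0,d]$.

There are $(t+1)^n$ patterns with at most $t$ balls. If $f(i)-i\ge h$, then subtracting $h$ on the class of $i$ removes $d$ balls. Hence
\begin{equation}\label{eq:worp}
\sum_{k\le t}E(k)\ge\big(1-n\exp(-\tfrac h{t+1})\big)(t+1)^n,\qquad
1\ge\frac{E(t)}{(t+1)^n}\ge1-(n+1)\exp(-\tfrac n{t+1}).
\end{equation}
Put $M(\beta)=(1-\exp(-\beta))/\beta$, with $M(0)=1$, and put $\nu=\log\big((t+1)^n/E(t)\big)$.

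\begin{lemma}\label{lem:tilt}
Suppose $h/(2\log h)\le t\le0.995h$. There is a number $\beta$ with $-O(1)\le\beta\le h/t+1$ such that
\begin{equation}\label{eq:tilt}
E(t)\ge h^{-O(1)}\,|W|\,M(\beta)^n\exp(\beta t/d).
\end{equation}
We have $\beta\ge-\log4$ if $t\le0.55h$, and $\beta\ge0.9h/t$ if $h/t\ge10$. Moreover:
\begin{itemize}
\item[(a)] $E(t')\le h^{O(1+|t-t'|)}E(t)$ for every $t'$;
\item[(b)] $\nu=O(h)$, and $\nu\le2h\exp(-0.9h/t)+O(\log h)$ if $h/t\ge10$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho$ be the density of $V_1+\dots+V_n+U$, where $U$ is independent of the $V_i$ and uniform on $[0,1]$. By \eqref{eq:cube}, $E(t)=|W|\rho(t+1)$. The probability density
\[\frac{\exp(-\beta x/d)\rho(x)}{M(\beta)^nM(\beta/d)}\]
is log-concave. Its mean is $h\psi(\beta)+\psi(\beta/d)$, where $\psi(\beta)=1/\beta-1/(\exp\beta-1)$ decreases from $1$ to $0$. Choose $\beta$ so that the mean is $t+1$. The bounds on $\beta$ follow from $\psi(-\log4)>0.6$, $\psi(4)>0.2$, $\psi(\beta)<1/\beta$ for $\beta>0$, and $\psi(\beta)\ge0.92/\beta$ for $\beta\ge4$.

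The maximum of this density is at least $1/(h+1)$. By a theorem of Fradelizi \cite{Fradelizi}, the value of a log-concave density on $\mathbb R$ at its mean is at least $\exp(-1)$ times its maximum. This proves \eqref{eq:tilt}. Markov's inequality gives $E(t')\le|W|M(\beta)^n\exp(\beta t'/d+|\beta|)$, which proves (a).

If $h/t\le10$, then $\beta$ is bounded and \eqref{eq:tilt} gives $\nu=O(h)$. If $h/t\ge10$, then $|W|\ge h^n\exp(-n)$ and the inequality $\exp(x-1)\ge x$ give $|W|\beta^{-n}\exp(\beta t/d)\ge t^n\ge h^{-2}(t+1)^n$. Thus $\nu\le-n\log(1-\exp(-\beta))+O(\log h)$, and (b) follows.
\end{proof}

\section{General Properties of Forward Orbits}\label{sec:general}

\subsection{The tree of an orbit}
For $w\in W$ and $r\ge1$, the \defn{nodes of level $r$} are the non-singleton blocks of $\pi_T(\pop^{r-1}(w))$. The whole circle is the node of level $0$. Each node of level $r\geq1$ lies in a unique node of level $r-1$, so the nodes form a rooted tree, and this tree determines $w$. Its depth is $\tau(w)$. By \eqref{eq:drop}, it has $\aexc(w)$ nodes of positive level. Thus $\tau(w)\le\aexc(w)$, with equality if and only if the tree is a path.

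The \defn{depth word} of $w$ assigns to each point $j$ the largest level of a node containing $j$. Completeness of arcs will refer to this word, read clockwise.

\begin{example}
For $w=(1\,3\,5\,4\,6\,2)\in\Sym_6$, we have $\pi_T(w)=c$ and $\pop(w)=(1\,2\,3)(4\,5\,6)$. There is one node of level $1$ and there are two of level $2$. So $\tau(w)=2$, $\aexc(w)=3$, and the depth word is $222222$.
\end{example}

\begin{lemma}\label{lem:complete}
An arc containing a node of level $p\ge1$ is $p$-complete, even after its first point is deleted. In particular, the depth word of $w$ belongs to $\EE_{\tau(w)}$.
\end{lemma}
\begin{proof}
Let $j$ be the first point of the node in the arc, and let $j_r$ be the preimage of $j$ under $\pop^r(w)$. For $1\le r\le p$, the point $j_{r-1}$ differs from $j$ and lies in the node of level $r$ containing $j$. Moreover, $j_r$ is the next point of that node. Hence $j,j_0,\dots,j_{p-1}$ are distinct and in clockwise order. Since $j_{p-1}$ is in the given node, all of them lie in the arc, and the letter at $j_{r-1}$ is at least $r$. For the last claim, take the arc to be the whole circle, started at any point.
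\end{proof}

\subsection{Trees with few leaves}

\begin{lemma}\label{lem:few}
For $1\le\ell\le h$, at most $(Ch/\ell)^{3\ell}$ elements have a given depth word $\omega$ and at most $\ell+1$ leaves, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
For each node that is not a leaf, call one child with a deepest descendant the \emph{eldest}. There are $k\le\ell$ children that are not eldest. Such a child $B$, of level $r$, lies in a gap of its eldest sibling. Record its first and last points $x_B,y_B$ in that gap, and the positive integer $m_B=\omega_{x_B}-r+1$.

These data recover the tree level by level. Indeed, suppose a point has letter at least $r$. Among the arcs $[x_B,y_B]$ that come from level-$r$ children of its level-$(r-1)$ node, the smallest one containing it identifies its node of level $r$. If there is no such arc, it belongs to the eldest child.

The chords $x_By_B$ do not cross, because each is a side of the convex hull of $B$, and these hulls are nested or disjoint. A noncrossing multiset of chords is determined by its multisets of left and right endpoints, so there are at most $2^k\binom{h+k}k^2$ choices of oriented chords. Next, $m_B$ is at most the number of nodes on the path that starts at $B$ and follows eldest children. These paths are disjoint, so $\sum m_B\le\aexc(w)<h$. This leaves at most $\binom hk$ choices for the $m_B$. Now sum over $k\le \ell$.
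\end{proof}

\subsection{Trees with many leaves}
Let $L(w)$ be the number of leaves of the tree, counted up to the symmetry $i\mapsto i+n$. The next proof uses the idea of heavy paths \cite{ST}.

\begin{lemma}\label{lem:many}
There is an absolute constant $C$ such that, for $1\le\lambda\le h^{1/4}$ and $0\le t\le h$,
\[\sum_{w\in W:\ \tau(w)\le t}\lambda^{L(w)}\le h^3\,(t+C\lambda^2\log^2h)^n.\]
\end{lemma}
\begin{proof}
Let $Z(b,D)$ be the corresponding sum over elements of $\Sym_b$ with $\tau\le D$, and put $\Delta=40\lambda^2\log h$. Suppose that $0\le K\le h$, that $b_0\le h$, and that
\begin{equation}\label{eq:ind}
Z(b,D)\le h^3(D+K)^b\qquad\text{for }2\le b\le b_0\text{ and }0\le D\le h.
\end{equation}
We show that the same bound, with $K+2\Delta$ in place of $K$, holds for $\Sym_b$ with $b\le\min(2b_0,h)$ and for $B_b$ with $b\le b_0$. The lemma follows by starting from $b_0=1$, $K=0$ and iterating $O(\log h)$ times.

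A \emph{filling of level $r$} is a noncrossing partition of a linearly ordered set into blocks of size at most $b_0$, together with a permutation with $\tau\le D-r$ on each non-singleton block. Give each point weight $y$ and each permutation weight $\lambda^L$. Decomposing at the block of the first point, we see that the total weight $F_r(y)$ of all fillings is the least nonnegative solution of
\[F=1+yF+\Gamma_r(yF),\qquad\text{where }\Gamma_r(y)=\sum_{k=2}^{b_0}Z(k,D-r)y^k.\]
Define $y_{D+1}=1/(K+\Delta)$ and, for $r=D,\dots,0$,
\[\frac1{y_r}=\frac{1+y_{r+1}+\Gamma_r(y_{r+1})}{y_{r+1}}.\]
Then $F_r(y_r)\le y_{r+1}/y_r$ and $1/y_{r+1}\ge D-r+K+\Delta$.

We estimate $\Gamma_r(y)$ at $y=1/(D-r+K+\Delta)$. Since $Z(k,D-r)\le k!\lambda^k$, the terms with $k\le1/(4\lambda y)$ sum to at most $3\lambda^2y^2$. By \eqref{eq:ind}, each other term is at most $h^3(1-\Delta y)^k\le h^3\exp(-\Delta/(4\lambda))\le h^{-7}$. As $\Gamma_r(y)/y$ is increasing,
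\[\frac{\Gamma_r(y_{r+1})}{y_{r+1}}\le\frac{3\lambda^2}{D-r+K+\Delta}+3h^{-5}.\]
It follows that $y_{r+1}/y_r\le2$ and $1/y_0\le D+K+2\Delta$.

Now let $w$ belong to one of the groups under consideration, with $\tau(w)\le D$. Choose a path $P_0\supseteq\dots\supseteq P_p$ from the root of its tree. In type $A$, pass to a largest child until a leaf is reached. In type $B$, pass to the centrally symmetric child for as long as there is one. All nodes off this path have at most $b_0$ points.

For $r<p$, the element $\pop^r(w)$ and its projection induce a filling of level $r$ on the points of $P_r$ in each gap of $P_{r+1}$. In type $A$, they also induce a filling of level $p$ on $P_p$. In type $B$, they do so on half of $P_p$, since a symmetric noncrossing partition with no symmetric block is split in two by a diameter. These fillings, taken up to the symmetry, determine $w$ up to at most $b$ rotations. Also, $L(w)$ exceeds the sum of their values of $L$ by at most $1$.

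Give each point of the circle, up to symmetry, weight $y_0$. By induction, a point of $P_{r+1}$ together with the contents of the gap after it has total weight at most $y_rF_r(y_r)\le y_{r+1}$. Therefore
\[y_0^b\sum_w\lambda^{L(w)}\le b\lambda\sum_{p=0}^DF_p(y_p)\le2b\lambda(D+1)\le h^3.\qedhere\]
\end{proof}

\section{Types $A$ and $B$}\label{sec:AB}

\begin{theorem}\label{thm:main}\MainStatement\end{theorem}

Part (iii) is Lemma~\ref{lem:many} with $\lambda=1$. For the other parts we may assume $\delta\le1/10$. We have
\begin{equation}\label{eq:balance}
a(W,t)=E(t)+\#\{w:\tau(w)=t<\aexc(w)\}-\#\{w:\tau(w)<t=\aexc(w)\}.
\end{equation}
Call $w$ \defn{high} if some level greater than $\tau(w)/100$ has at least two nodes. Call it \defn{low} if it is not high and its tree is not a path. The first correction in \eqref{eq:balance} counts the low and high elements with $\tau=t$. Part (i) will follow from Propositions~\ref{prop:low}, \ref{prop:high}, and \ref{prop:loss}. Until Section~\ref{sec:short}, we assume that $(\frac12+\delta)h/\log h\le t\le h-1$.

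\subsection{Low branching}

\begin{proposition}\label{prop:low}
There are $O(h/t^2)E(t)$ low elements with $\tau=t$.
\end{proposition}
\begin{proof}
Let $P_0\supseteq\dots\supseteq P_t$ be the path to the unique node of level $t$. In type $B$, all these nodes are symmetric. Each child $B\neq P_r$ of $P_{r-1}$ spans an arc inside a gap of $P_r$. Any two of these arcs are nested or disjoint. The maximal ones form a nonempty family of disjoint arcs of $\ZZ/n\ZZ$; let $U$ be their union. Every node off the path lies inside one of them.

Let $J$ be one of these arcs, with $m$ points and largest letter $p$. That letter is the level of a node off the path contained in $J$. So $1\le p\le t/100$, and $p\le m-1$ by Lemma~\ref{lem:complete}. Restrict the partitions of levels $1,\dots,p$ to $J$ together with one point of $P_t$. The result is a multichain of $p$ noncrossing partitions of $m+1$ points. By \cite{Edelman}, the number of these is
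\[\frac1{p(m+1)+1}\binom{(p+1)(m+1)}{m+1}\le(3(p+1))^{m+1}.\]

The arcs, their multichains, and the letters outside $U$ determine $w$. The depth word lies in $\EE_t$, and it stays there if its letters on $U$ are replaced by arbitrary letters in $(t/100,t]$. Hence there are at most $(2/t)^{|U|}E(t)$ choices for the letters outside $U$. Summing over families of arcs gives the bound $(\exp(\sigma)-1)E(t)$, where
\[\sigma=n\sum_{m\ge2}\ \sum_{1\le p\le\min(m-1,\,t/100)}(3(p+1))^{m+1}\Big(\frac2t\Big)^m\le n\sum_{m\ge2}3m^2\min\Big(\frac{6m}t,\frac18\Big)^m=O\Big(\frac h{t^2}\Big).\qedhere\]
\end{proof}

\subsection{High branching}
Let $\mathcal B$ be the set of words in $\EE_t$ for which there are an arc $J$ and an integer $p\in(t/100,t]$ with the following properties:
\begin{itemize}
\item $t+p\le h$;
\item $J$ is $p$-complete, and its letters are at most $p$;
\item the complement of $J$ is $t$-complete if $d=1$, and $|J|\le n$ if $d=2$.
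\end{itemize}

The depth word of a high element with $\tau=t$ lies in $\mathcal B$. To see this, let $p$ be the largest level with at least two nodes. If $d=2$ and $p=t$, let $J$ be a half circle containing a non-symmetric node of level $t$. Otherwise, take a node of level $p$ that contains a node of level $t$, and let $J$ be a gap of it that contains another node of level $p$. In each case $J$ contains a node of level $p$ and no larger letter, and its complement contains a node of level $t$. So Lemma~\ref{lem:complete} applies.

In particular, we may assume $t\le0.995h$ in this subsection. Put
\[\mu=t\exp(-h/(2t)),\]
and note that $h^\delta\le\mu\le t$. The next lemma is where the threshold $h/(2\log h)$ enters.

\begin{lemma}\label{lem:B}
We have $|\mathcal B|\le\exp(-c_0\mu)E(t)$ for an absolute constant $c_0>0$.
\end{lemma}
\begin{proof}
There are at most $h^3$ pairs $(J,p)$, so fix one. Put $m=|J|\ge p$ and $j=t-p$, and let $\kappa\le1/10$ be a small constant. If $j\ge\kappa\mu$, then \eqref{eq:harris} bounds the proportion of words in $\EE_t$ that admit this pair by $\exp(-jm/(t+1))\le\exp(-\kappa\mu/200)$.

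Suppose $j<\kappa\mu$. Then $m\ge t/2$, and $2t\le h+j$ gives $t\le0.55h$. Take $\beta$ from Lemma~\ref{lem:tilt}, and set
\[y=\exp(-\beta/2)\le2,\qquad u=\log(1+1/y),\qquad z_1=\frac{2um}h,\qquad z_2=\frac{2u(n-m)}h.\]
Since $u\ge\max(\log\frac32,\beta/2)$, the number $z_1$ is bounded below by a positive absolute constant. Write $\phi(z)=\exp(z)-1$.

In the greedy search for a $p$-complete subsequence of a word on $\{0,\dots,p\}$, there are $p-r$ letters that make progress once $r$ terms have been found. So the $p$-complete words of length $m$ are equinumerous with the words of length $m$ in which each of $1,\dots,p$ occurs. Their exponential generating function is $\exp(z)\phi(z)^p$, so there are at most
\[m!\,z_1^{-m}\exp(z_1)\phi(z_1)^p\le C^j\,m!\,z_1^{-m}\exp(z_1)\phi(z_1)^t\]
choices for the letters on $J$, with $C$ absolute. The number of choices for the other $n-m$ letters is at most $(n-m)!\,z_2^{-(n-m)}\exp(z_2)$, multiplied by $\phi(z_2)^t$ if $d=1$ and by $\exp(tz_2)$ if $d=2$.

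If $d=1$, then $\phi(z_1)\phi(z_2)\le\phi(u)^2$ because $\log\phi$ is concave. If $d=2$, then $\phi(z_1)\exp(z_2)\le\phi(u)$. Also $\phi(u)^{2t/d}=\exp(\beta t/d)$ and $\exp(2u)=h^{O(1)}$. By Stirling's formula and \eqref{eq:tilt}, the number of words is at most
\[h^{O(1)}C^j|W|(2u)^{-n}\exp(\beta t/d)\le h^{O(1)}C^j\,(2uM(\beta))^{-n}E(t).\]
Finally, since $0<y\le2$,
\[2u-\frac1{M(\beta)}=2\log(1+y)-y\,\frac{\beta/2}{\sinh(\beta/2)}\ge2\log(1+y)-y\ge0.09y.\]
Because $\beta\le h/t+1$, the quantity $nyM(\beta)$ is at least a constant multiple of $\mu$. Hence $(2uM(\beta))^{-n}\le\exp(-c_1\mu)$ for an absolute $c_1>0$. Choose $\kappa$ with $\kappa\log C\le c_1/2$.
\end{proof}

\begin{proposition}\label{prop:high}
There are at most $2\exp(-h^{3\delta/4})E(t)$ high elements with $\tau=t$.
\end{proposition}
\begin{proof}
Put $\eta=\delta/4$, $\lambda=h^\eta$, and $\ell=\lceil(\nu+2h^{3\eta})/(\eta\log h)\rceil$. By Lemma~\ref{lem:many}, the number of elements with $\tau\le t$ and $L>\ell$ is at most
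\[\lambda^{-\ell}(t+1)^n\exp(h^{3\eta})\le\exp(-h^{3\eta})E(t).\]
Each remaining element has at most $2\ell$ leaves. By Lemmas~\ref{lem:few} and \ref{lem:B}, the number of high ones with $\tau=t$ is at most
\[\exp\big(6\ell\log(Ch/\ell)-c_0\mu\big)E(t).\]
It suffices to show that $6\ell\log(Ch/\ell)\le c_0\mu/2$. The left side is $O((\nu+h^{3\eta})/\eta)$, and $\mu\ge h^{4\eta}$. If $h/t\geq10$, then Lemma~\ref{lem:tilt}(b) gives $\nu/\mu\le2(h/t)\exp(-0.4h/t)+o(1)$. So the inequality holds once $h/t$ exceeds a large constant $C_0=C_0(\delta)$. If $h/t\le C_0$, then $\ell=O(h/\log h)$, so the left side is $o(h)$, while $\mu$ is at least a constant multiple of $h$.
\end{proof}

\subsection{Elements that finish early}

\begin{proposition}\label{prop:loss}
The number of elements with $\tau<t=\aexc$ is $O(h^{-1}\log^2h)E(t)$. If $h/4\le t\le3h/4$, it is $O(h^{-1})E(t)$.
\end{proposition}
\begin{proof}
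Put $q=h-t$ and $G=\log^2h$. Let $w$ be such an element, and let $s+1$ be the first level with at least two nodes. The first $s$ iterations of $\pop$ are the first $s$ steps of $f=f_w$, and $u=\pop^s(w)$ has $t-s$ antiexceedances. There is a $u$-invariant arc $J=[x,z]$ whose endpoints are moved by $u$, such that $u$ also moves a point outside $J$ if $d=1$, and $|J|\le n$ if $d=2$. We regard $J$ as an interval of $\ZZ$. Let $m\ge1$ be the number of $i\in J$ with $u(i)<i$, and define $m'\ge0$ by
\[t=s+dm+m'.\]
If $d=1$, we may use either side of the circle. So we may arrange either that $|J|\le h/2$ or that $m\le m'$.

\medskip\noindent\textbf{Step 1: small $q$.} Suppose $q\le h/G$, and arrange that $|J|\le h/2$. The point $x$ is unfinished at time $s$, and the token at $z$ at that time has its target in $J+h$. Since $f(i)<i+h$, the source $y$ of that token satisfies $x<y\le z$. The token with source $x$ stays behind it, so it is in $J$ at time $s$, and therefore $f(x)\in J$.

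The map $f\mapsto f^*$, where $f^*(i)=h-1-f(-i)$, is a bijection from the lifts with $t$ balls to those with $q-1$ balls. Our $f^*$ has a wire of length at least $h/2$. By Lemma~\ref{lem:cards}(b), a wire with a given source ends at the next point for exactly one of the $q$ possible letters, and that letter is determined by the letters since the source. So the number of possible $f^*$ is at most $nq^n(1-1/q)^{h/2-1}$. Since $E(t)=E(q-1)\ge q^n/2$ by \eqref{eq:worp}, this is $\exp(-\Omega(G))E(t)$.

From now on $q>h/G$, and we arrange that $m\le m'$ if $d=1$.

\medskip\noindent\textbf{Step 2: deleting an interval.} Again let $y\in(x,z]$ be the source of the token that is at $z$ at time $s$. Put $I=[x,y]$ and $R=(y,z]$. That token has moved $s$ times, so $|R|\ge s$. Let $\Lambda$ be the set of sources of the first $s$ wires over $x-\frac12$. These are the tokens that have crossed this cut by time $s$.

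We claim that every element of $\Lambda$ exceeds both $y-n$ and $z-h$. If $d=2$, the token with source $y-n$ is unfinished and to the left of $x$ at time $s$, and $y-n>z-h$. If $d=1$, consider the token at the last point of $(z-n,x)$ moved by $u$. It is also unfinished and to the left of $x$, and the argument that gave $y>x$ shows that its source exceeds $z-n$. The claim follows because unfinished tokens keep their order.

All tokens with sources in $\Lambda\cup I$ are in $J$ at time $s$, so $w(\Lambda\cup I)\subseteq J$ modulo $h$. A token that is in $J$ at time $s$ has its source in $\Lambda\cup J$, and in $\Lambda\cup I$ if it is unfinished. Hence $w^{-1}(I)\subseteq\Lambda\cup I$ modulo $h$. Exactly $m$ wires run from $I$ to $J+h$, and their targets are in $I+h$. The $t$ wires over $x-\frac12$ thus consist of the $s$ wires from $\Lambda$, which end in $J$, of $dm$ translates of the $m$ wires just mentioned, and of $m'$ further wires that pass over all of $J$.

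Delete $I+n\ZZ$ from the cycles of $w$. We obtain an element $w'$ of the group of the same type with $n$ replaced by $n-|I|$, which is the trivial group if $|I|=n$. Its lift sends $\Lambda$ into $R$, by the claim, and keeps the $m'$ further wires. So $\aexc(w')=s+m'$, and $\Lambda$ is the set of sources of the first $s$ wires of $f_{w'}$ over the cut where $I$ used to be. The other $m'$ wires pass over $R$. By Lemma~\ref{lem:cards}(b), the first $s$ letters after this cut in the word of $f_{w'}$ are at most $s$. By \eqref{eq:harris}, the proportion of elements with $\aexc=s+m'$ that have this property is at most $\big(\frac{s+1}{s+m'+1}\big)^s$.

\medskip\noindent\textbf{Step 3: reinserting it.} Consider inserting a new point at a given cut, together with its antipode if $d=2$, into an element with $k$ antiexceedances on a circle of $h'$ points. We may make it a fixed point, or put it after one of the $k$ sources of wires over the cut in the cycle notation. These $k+1$ choices, called \emph{stays}, preserve $\aexc$. We may also put it after any of the other $h'-k$ points. These choices, called \emph{rises}, increase $\aexc$ by $d$.

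We recover $w$ from $w'$ by inserting the points of $I$ from left to right. Since $w^{-1}(I)\subseteq\Lambda\cup I$, each point is fixed or is put after an element of $\Lambda$ or an earlier point of $I$. Call such choices \emph{allowed}. There are $m$ rises and $v=|I|-m$ stays in all. After $m_0$ allowed rises and $v_0$ allowed stays, exactly $s+m_0$ of the $s+m_0+v_0$ available predecessors are sources of wires over the current cut, by induction. The proportions of stays and of rises that are allowed are therefore
\[\frac{s+m_0+1}{s+m'+dm_0+1}\le\frac{s+m+1}{s+m+m'+1}\qquad\text{and}\qquad\frac{v_0}{q-d(v-v_0)}\le\frac vq.\]
In particular $v\ge1$. Also $q\ge dv$, since $q-dv=d(n-|I|)-\aexc(w')$.

Unrestricted sequences of $m$ rises and $v$ stays, applied to arbitrary elements with $\aexc=s+m'$, produce distinct elements with $\aexc=t$. So the number of $w$ with given $x\bmod n$, $s$, $m$, and $v$ is at most
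\begin{equation}\label{eq:three}
\Big(\frac{s+1}{s+m'+1}\Big)^s\Big(\frac{s+m+1}{s+m+m'+1}\Big)^v\Big(\frac vq\Big)^mE(t).
\end{equation}

\medskip\noindent\textbf{Step 4: summation.} First suppose $m,m'\le G$. Then $w$ is high, with two nodes of level $s+1$, and $t-3G\le s<\tau(w)<t$. The definition of $\mathcal B$ gives $2s<h$, so $t\le h/2+3G$. Proposition~\ref{prop:high}, with $\delta/2$ in place of $\delta$, and Lemma~\ref{lem:tilt}(a) bound the number of such $w$ by $\exp(-h^{\delta/4})E(t)$.

In each of the following cases, taken in order, \eqref{eq:three} is $\exp(-\Omega(G))E(t)$. This remains negligible after summing over the $h^{O(1)}$ choices of parameters.
\begin{itemize}
\item If $d=2$ and $m>G$, use $v/q\le1/2$. In all later cases we therefore have $m'>G$ and $m\le m'$.
\item If $s>G$, the first factor is at most $\exp(-\min(s,m')/3)$.
\item If $s\le G<v$, then $m'\ge(t-G)/3$, so the base of the second factor is at most $2/3$.
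\item If $v\le G<m$, use $v/q\le1/2$.
\end{itemize}
It remains to consider $s,v,m\le G$. All three bases are then $O(G^2/h)$. The term $(s,v,m)=(0,1,1)$ is $O(1/(tq))E(t)$, and the others sum to $O(G^6/h^3)E(t)$. Multiplying by the $n$ choices of $x$ gives $O(h/(tq))E(t)$. Since $t+q=h$ and $t,q\ge h/G$, both assertions follow.
\end{proof}

This proves Theorem~\ref{thm:main}(i).

\subsection{Short orbits}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By passing to subsequences, we may assume that $t$ is constant or that $t\to\infty$. We choose an integer $n_1\le\min(n,2h/3)$. Let $\mathcal U$ be the set of $w_1\in\Sym_{n_1}$ with $\tau(w_1)=\aexc(w_1)=t$ and $w_1(n_1)\ne n_1$.

If $t$ is constant, take $n_1=t+1$. Then $\mathcal U$ contains the inverse Coxeter element.

If $t\to\infty$, note that $h\ge(2+4\delta)t\log t$. Take $n_1=n$ if $d=2$ and $n\le1.9\,t\log t$, and take $n_1=\lceil(1+\delta)t\log t\rceil$ otherwise. Then $(1+\delta)t\log t\le n_1\le1.9\,t\log t$, so Proposition~\ref{prop:loss} applies to $\Sym_{n_1}$. With \eqref{eq:worp}, it gives $(1-o(1))(t+1)^{n_1}$ permutations with $\tau=\aexc=t$. This set is invariant under conjugation by rotations, and each of its members moves more than $t$ points. Hence $|\mathcal U|\ge(1-o(1))(t/n_1)(t+1)^{n_1}$.

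In both cases, put $n_2=n-n_1$. Either $n_2=0$ or $n_2\exp(-dn_2/(t+1))\to0$. By \eqref{eq:worp}, the group of the same type as $W$ with parameter $n_2$ has at least $\frac12(t+1)^{n_2}$ elements $w_2$ with $\aexc(w_2)\le t$.

Choose an arc $J$ with $n_1$ points, in one of $n$ ways modulo $n$. Let $w$ act as $w_1\in\mathcal U$ on $J$ and $J+n$, and as $w_2$ elsewhere. The operator $\pop$ acts on these parts separately, so $\tau(w)=t$. Since $\aexc(w)\le3t$, at most three blocks of $\pi_T(w)$ carry $t$ antiexceedances. The arc $J$ ends at a point of such a block that is followed by a gap of at least $h/3$ points. So each $w$ arises at most $9$ times, and
\[\frac{a(W,t)}{(t+1)^n}\ge\frac{n\,|\mathcal U|}{18\,(t+1)^{n_1}}\longrightarrow\infty.\qedhere\]
\end{proof}

\section{Type $D$ and the Limit Law}\label{sec:D}

\begin{theorem}\label{thm:clt}\CLTStatement\end{theorem}

In types $A$ and $B$, Hoeffding's inequality and \eqref{eq:cube} show that $\aexc(w)\in[h/4,3h/4]$ outside an event of exponentially small probability. Proposition~\ref{prop:loss} then gives
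\begin{equation}\label{eq:whp}
\mathbb P(\tau(w)\ne\aexc(w))=O(1/h).
\end{equation}
The sum in \eqref{eq:cube} has mean $h/2$ and variance $dh/12$, and $\tau<h$. So the theorem in these types follows from the classical central limit theorem. We will reduce type $D$ to type $B$.

Following \cite{AR} and \cite[Section 6]{DW}, let $D_{n+1}$ act on the circle $\ZZ/h\ZZ$, where $h=2n$, together with two points $o,\bar o$ at its center. The element $c$ rotates the circle and swaps $o$ with $\bar o$. The projection $\pi_T(u)$ corresponds to the finest type $D$ noncrossing partition whose blocks are unions of cycles of $u$. If $u(o)$ is on the circle, then at least one of the following holds.
\begin{itemize}
\item[(D0)] $\pi_T(u)$ swaps $o$ with $\bar o$ and cycles clockwise the points of the circle that $u$ moves.
\item[(D1)] Some $u$-invariant arc $J$ with $|J|\le n$ contains a point moved by $u$.
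\item[(D2)] $J\cup\{o\}$ is $u$-invariant for some arc $J$ with $|J|=n$.
\end{itemize}
Indeed, if there is a symmetric block, then either it is the only non-singleton block, which gives (D0), or another block spans an arc as in (D1). If there is none, the blocks of $o$ and $\bar o$ are separated by a diameter that no block crosses, which gives (D2).

Suppose $w(o)$ is on the circle, and put $b=w^{-1}(o)$. Define $w^+,w^-\in B_n$ to agree with $w$ on the circle away from $b$ and $b+n$, with $w^+(b)=w(o)$ and $w^-(b)=w(o)+n$.

\begin{lemma}\label{lem:D}
If $\tau(w^+)=\aexc(w^+)$ and $\tau(w^-)=\aexc(w^-)$, then $|\tau(w)-\aexc(w^+)|\le3$.
\end{lemma}
\begin{proof}
Let $g$ be the pattern obtained from $f_{w^+}$ by adding $h^2$ on the class $b+n\ZZ$. Call the tokens, sources, and targets belonging to this class \emph{special}, and the others \emph{ordinary}. Ordinary tokens finish within $h-1$ steps, and special tokens do not finish within $h$ steps. Let $K$ be the time at which the last ordinary token of $g$ finishes.

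Put $k=\aexc(w^+)$. By Lemma~\ref{lem:cards}(b), passing from $f_{w^+}$ to $g$ raises each ordinary letter by $0$, $1$, or $2$. Any $h-1$ consecutive letters of the word of $f_{w^+}$ are $k$-complete and include at most two special letters. Hence $|K-k|\le2$.

Let $s$ be the first time at which (D0) fails for $u=\pop^s(w)$. Up to time $s$, iterating $\pop$ performs the steps of $g$. The special tokens mark the points sent to the center, and the special targets mark the images of the center. Once all ordinary tokens are finished, the current element is a reflection and (D0) fails. So $s\le K$. Take $J$ as in (D1) or (D2), regarded as an interval of $\ZZ$.

Suppose that, at time $s$, no ordinary token in $J$ has its target in $J+h$. Then (D2) holds. If we order $o$ after $J$, then $o$ is the only point of $J\cup\{o\}$ that $u$ sends to an earlier point. So $u$ acts there as a single increasing cycle, and $u$ is noncrossing. Thus $\tau(w)=s+1$ and $K\le s+1$, which proves the lemma in this case.

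Now suppose that some ordinary token in $J$ has its target in $J+h$. We derive a contradiction. Let $x'<y'$ be the cuts bounding $J$. Let $x$ be the cut just before the source of the $s$th wire of $g$ over $x'$, with $x=x'$ if $s=0$. Define $y$ from $y'$ in the same way. Then $x\le y\le x+n$. At time $s$, tokens with source less than $x$ are left of $x'$, tokens with source less than $y$ are left of $y'$, and the unfinished tokens in $J$ are exactly the unfinished tokens with source in $(x,y)$. Consequently the ordinary tokens satisfy the following conditions.
\begin{itemize}
\item[(1)] If the source is in $(x,y)$, then the target is less than $y'$ or lies in $J+h$.
\item[(2)] If the target is in $J$, then the source exceeds $x$ or lies in $(x-h,y-h)$.
\end{itemize}
In case (D1), there is no special source in $(x,y)$ and no special target in $J$. In case (D2), there is exactly one of each, and one of $w^+,w^-$ sends that source to that target modulo $h$. In either case, (1) and (2) hold for all tokens of $f=f_{w^\pm}$, for a suitable sign.

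Let $m\ge1$ be the number of wires of $f$ from $(x,y)$ to $J+h$. Their sources lie in $J$, because $f(i)<i+h$; in particular $x'<y$. Let $s_1$ count the wires of $f$ over $x'$ with source greater than $x$, and let $s_2$ count those over $y'$ with source greater than $y$. By (1) and (2), exactly $m+s_1$ wires enter $J$ and exactly $m+s_2$ leave it. Hence $s_1=s_2$.

Consider $f$ at time $s_1$. By Lemma~\ref{lem:cards}(b), each token in $J$ has source greater than $x$. If its source exceeds $y$, then its target is in $J$, since otherwise it would already have crossed $y'$. If not, its target is in $J$ or $J+h$ by (1), and the second possibility occurs $m$ times. The tree of $w^\pm$ is a path, so these steps are iterations of $\pop$. Therefore $\pop^{s_1}(w^\pm)$ preserves each of the disjoint arcs $J$ and $J+n$ and acts nontrivially on both. This gives two nodes of level $s_1+1$, a contradiction.
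\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt} in type $D$]
The point $w(o)$ is on the circle with probability $n/(n+1)$. Conditioned on this, $w^+$ is uniform on the subgroup $D_n\subseteq B_n$, and $w^-$ is uniform on the other coset. By \eqref{eq:whp} and Lemma~\ref{lem:D}, we have $|\tau(w)-\aexc(w^+)|\le3$ with probability $1-O(1/h)$.

Choosing one of $w^+,w^-$ with a fair coin gives a uniform element of $B_n$, and $|\aexc(w^+)-\aexc(w^-)|=1$. So, with probability $1-O(1/h)$, the variable $\tau(w)$ is within $4$ of a variable whose distribution is that of $\aexc$ on $B_n$. Since $\tau(w)<h$ by Theorem~\ref{thm:DW}, the result follows.
\end{proof}

\begin{remark}
Several questions remain open. We do not have an exact formula for $a(W,t)$ in general, or an asymptotic formula at or below the threshold $h/(2\log h)$. In type $D$ we have proved the limit law, but not an analogue of Theorem~\ref{thm:main} for individual values of $t$.
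\end{remark}

\end{document}
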